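\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=17cm,textheight=21cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of weighted parabolic Schauder estimates]{A short proof of the higher order Schauder estimates for degenerate or singular parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

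\begin{document}

\begin{abstract}
We give a short proof of the $C^{k+2,\alpha}_p$ estimates of Audrito, Fioravanti and Vita for parabolic equations with weight $y^a$, $a>-1$, and a conormal condition on $\{y=0\}$. In self-similar variables, Hermite and Laguerre polynomials reduce the model equation to scalar linear ODEs. Solving these yields the Taylor expansion of a weak solution at a boundary point, and the classical interior estimate then gives the theorem. The argument is the same for every $k$. It uses no previous regularity result for weighted equations, no compactness, no Liouville theorem and no approximating problems.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the Schauder estimates of \cite{AFV25}, up to the characteristic hyperplane $\Sigma=\{y=0\}$, for the problem
\begin{equation}\label{eq:1}
\begin{cases}
y^a\partial_tu-\div(y^aA\nabla u)=y^af+\div(y^aF)\quad&\text{in }Q_1^+,\\
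\displaystyle\lim_{y\to0^+}y^a(A\nabla u+F)\cdot e_{N+1}=0&\text{on }Q_1\cap\Sigma.
\end{cases}
\end{equation}
Throughout, $N\ge1$ and $a>-1$. Points are written $X=(z,t)=(x,y,t)\in\R^N\times\R\times\R$, and $\nabla$, $\div$ act on $z$. We set $Q_r=B_r\times(-r^2,r^2)$, with $B_r=\{|z|<r\}$, and a superscript $+$ means intersection with $\{y>0\}$. The matrix $A$ is symmetric and, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{eq:ell}
\lambda|\xi|^2\le A(X)\xi\cdot\xi\le\Lambda|\xi|^2\qquad\text{for all }X\text{ and all }\xi\in\R^{N+1}.
\end{equation}
Solutions are understood as in Definition \ref{def:sol}.

H\"older continuity for equations with Muckenhoupt weights goes back to \cite{FKS82,CS85}. For the weight $y^a$, the elliptic Schauder theory was built in \cite{STV21,TTV24}, and parabolic estimates in Sobolev spaces were proved in \cite{DP23}. Audrito, Fioravanti and Vita obtained $C^{1,\alpha}_p$ estimates for \eqref{eq:1} in \cite{AFV24}, and estimates of every higher order in \cite{AFV25}. The latter paper also applies them to curved characteristic manifolds and to higher order boundary Harnack principles.

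We know of two approaches to the higher order estimates. The proof in \cite{AFV25} starts from the main theorem of \cite{AFV24}. It obtains a priori $C^{2,\alpha}_p$ bounds by blow-up and a Liouville theorem, raises the order through equations for the tangential derivatives and for a weighted second normal derivative, and removes the a priori assumption by approximation. Dong and Jeon \cite{DJ26} treat systems with partially Dini mean oscillation coefficients and data in divergence form, a generality in the operator that we do not pursue. They prove gradient estimates by Campanato's method, using weak type $(1,1)$ bounds and the estimates of \cite{DP23} for the frozen problem. A further analysis of half-order difference quotients in time then takes them from first to second order. Thus both approaches first build a boundary gradient theory, and then need a separate argument to go beyond it.

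\subsection*{Main results}
We prove \cite[Theorem 1.1]{AFV25} under its original hypotheses.

\begin{theorem}\label{teo1}
Fix $k\in\N=\{0,1,\dots\}$ and $\alpha,r\in(0,1)$. Suppose that $A,F\in C^{k+1,\alpha}_p(Q_1^+)$, that $f\in C^{k,\alpha}_p(Q_1^+)$, and that \eqref{eq:ell} holds. Then every weak solution $u$ of \eqref{eq:1} belongs to $C^{k+2,\alpha}_p(Q_r^+)$, and
\begin{equation}\label{eq:main}
\|u\|_{C^{k+2,\alpha}_p(Q_r^+)}\le C\Big(\|u\|_{L^2(Q_1^+,y^a)}+\|f\|_{C^{k,\alpha}_p(Q_1^+)}+\|F\|_{C^{k+1,\alpha}_p(Q_1^+)}\Big),
\end{equation}
where $C$ depends only on $N,a,k,\alpha,r,\lambda,\Lambda$ and $\|A\|_{C^{k+1,\alpha}_p(Q_1^+)}$.
\end{theorem}

The obstacle identified in \cite{AFV25} is that, once the $x$-derivatives are under control, the equation still contains two unknown terms, one in $y$ and one in $t$. We avoid it by never differentiating the equation. Instead, we expand $u$ at each point of $\Sigma$ in a Gaussian $L^2$ sense. Let
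\[
d\mu:=y^ae^{-|z|^2/4}\,dz\quad\text{on }\R^{N+1}_+,\qquad g^s(z):=g(e^{-s}z,-e^{-2s}).
\]
For $\gamma\in\R$ and a function or vector field $g$ on $Q_1^+$, extended by zero, define
\begin{equation}\label{eq:norm}
\|g\|_\gamma^2:=\|g\|_{L^2(Q_1^+,y^a)}^2+\sup_J\int_Je^{2\gamma s}\|g^s\|^2_{L^2(\mu)}\,ds.
\end{equation}
Here and below, $J$ ranges over the intervals of length one in $(0,\infty)$. A bound on $\|g\|_\gamma$ says that $g$ vanishes to order $\gamma$ at the origin, on average and for negative times. The core of the proof is the following expansion theorem for the model equation.

\begin{theorem}\label{teo:exp}
Let $\gamma\in\R\setminus\Z$, and let $w$ be a weak solution of \eqref{eq:1} with $A=I$. Assume that
\[
M:=\|w\|_{L^2(Q_1^+,y^a)}+\|\nabla w\|_{L^2(Q_1^+,y^a)}+\|f\|_{\gamma-2}+\|F\|_{\gamma-1}<\infty.
\]
Then there is a polynomial $S$ of parabolic degree less than $\gamma$, which solves \eqref{eq:1} with $A=I$ and zero data, such that
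\[
\|S\|+\|w-S\|_\gamma+\|\nabla(w-S)\|_{\gamma-1}\le C(N,a,\gamma)\,M.
\]
\end{theorem}

Here $\|S\|$ is the sum of the absolute values of the coefficients, and polynomials of negative degree are zero. The proof of Theorem \ref{teo1} has three steps.
\begin{itemize}
\item[(i)] Each Hermite--Laguerre coefficient of a localization of $w^s$ solves a scalar ODE. Variation of constants and Parseval's identity give Theorem \ref{teo:exp} (Section \ref{sec:exp}).
\item[(ii)] If $A(0)=I$, multiplication by $A-I$ raises the order of vanishing. So finitely many applications of Theorem \ref{teo:exp} lead from the energy bound to an expansion of $u$ of order $k+2+\alpha$ (Proposition \ref{pro:bdry}). No smallness is needed.
\item[(iii)] The interior estimate, applied to the remainder, bounds $u$ in $C^{k+2,\alpha}_p$ on cylinders of size comparable to their distance from $\Sigma$. Summing a geometric series gives \eqref{eq:main} (Section \ref{sec:end}).
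\end{itemize}
We quote two classical results: the interior Schauder estimate for uniformly parabolic equations without weight (Theorem \ref{teo:int}), and the fact that Hermite and Laguerre polynomials are orthogonal bases of eigenfunctions (Section \ref{sec:basis}).

The tools come from earlier work. Self-similar variables with a Gaussian weight were used in \cite{GK85}, and Hermite expansions in these variables are standard in unique continuation \cite{Che98,CK18}. For $|a|<1$, the Hermite--Laguerre basis appears in the nodal set analysis of \cite{AT24}. Separating the modes on the two sides of an exponent is the method of \cite{AN63,Kon67}. Improving an expansion by treating the variation of the coefficients as a source goes back to \cite{Ber55}; for uniformly parabolic equations, see \cite{AV88} and the pointwise Schauder estimates of \cite{Han98}, which are the closest in spirit to step (ii). Polynomial approximation at boundary points is also the method of \cite{DS15,BG16}, and the summation in step (iii) is the usual Hardy--Littlewood argument. Our contribution is to combine these tools, through the norms \eqref{eq:norm}, into a direct proof of Theorem \ref{teo1}.

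\section{Preliminaries}

\subsection{Parabolic H\"older spaces}
We write $|X|=(|z|^2+|t|)^{1/2}$, $\delta X=(\delta z,\delta^2t)$ and $Q_r(X)=X+Q_r$. A \emph{cylinder} is the product of a bounded convex open subset of $\R^{N+1}$ and a bounded open interval. Orders, degrees and homogeneity are parabolic: $\partial_z^\beta\partial_t^j$ has order $|\beta|+2j$, and $z^\beta t^j$ has degree $|\beta|+2j$. As in \cite{Lie96,AFV25}, the norm of $u$ in $C^{l,\alpha}_p(\Omega)$ is the sum of the quantities
\[
\sup_\Omega|g|,\qquad \sup_{X\ne X'}\frac{|g(X)-g(X')|}{|X-X'|^\alpha},\qquad \sup_{z,\ t\neq t'}\frac{|g(z,t)-g(z,t')|}{|t-t'|^{(1+\alpha)/2}},
\]
where $g$ runs over the derivatives of $u$ of order at most $l$, equal to $l$, and equal to $l-1$, respectively.

If $g\in C^{l,\alpha}_p(Q_1^+)$, its derivatives up to order $l$ extend continuously to $\Sigma$. If those of order at most $i$ vanish at the origin, where $0\le i\le l$, Taylor's formula gives
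\begin{equation}\label{eq:taylor}
|g(X)|\le C\|g\|_{C^{l,\alpha}_p(Q_1^+)}|X|^{\min\{i+1,\,l+\alpha\}}\qquad\text{in }Q_1^+.
\end{equation}

\subsection{Weak solutions, energy estimate and interior regularity}
As in \cite{AFV24}, $H^1(B_1^+,y^a)$ is the completion of $C^\infty(\overline{B_1^+})$ for the norm $(\int y^a(v^2+|\nabla v|^2))^{1/2}$. We abbreviate
\[
\div_aV:=y^{-a}\div(y^aV),\qquad \Delta_a:=\div_a\nabla,\qquad \cL_Au:=\partial_tu-\div_a(A\nabla u),\qquad\cL:=\cL_I.
\]

\begin{defi}\label{def:sol}
Let $f,|F|\in L^2(Q_1^+,y^a)$. A function $u\in L^2(-1,1;H^1(B_1^+,y^a))\cap L^\infty(-1,1;L^2(B_1^+,y^a))$ is a weak solution of \eqref{eq:1} if
\begin{equation}\label{eq:weak}
\int_{Q_1^+}y^a\big(-u\,\partial_t\phi+(A\nabla u+F)\cdot\nabla\phi-f\phi\big)=0\qquad\text{for all }\phi\in C_c^\infty(Q_1).
\end{equation}
We then write $\cL_Au=f+\div_aF$. This notation includes the conormal condition.
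\end{defi}

If $V$ is a smooth vector field on $\R^{N+1}$ with $V\cdot e_{N+1}=0$ on $\Sigma$, then $\div_aV$ is locally bounded and
\begin{equation}\label{eq:parts}
\int_{\R^{N+1}_+}y^aV\cdot\nabla\phi=-\int_{\R^{N+1}_+}y^a\phi\,\div_aV\qquad\text{for all }\phi\in C_c^\infty(\R^{N+1}),
\end{equation}
because the boundary term at height $y$ is $O(y^{1+a})$. Hence, when $A,u,F$ are smooth, \eqref{eq:weak} follows from the pointwise equation and the condition $(A\nabla u+F)\cdot e_{N+1}=0$ on $\Sigma$.

\begin{lem}\label{lem:energy}
If $\cL_Au=f+\div_aF$ and $r\in(0,1)$, then, with $C=C(N,\lambda,\Lambda,r)$,
\[
\int_{Q_r^+}y^a|\nabla u|^2\le C\int_{Q_1^+}y^a\big(u^2+f^2+|F|^2\big).
\]
\end{lem}

\begin{proof}
Take $\eta\in C_c^\infty(Q_1)$ equal to $1$ on $Q_r$, and let a subscript $\e$ denote convolution in $t$ with an even mollifier. By density we may test with $(\eta^2u_\e)_\e$. The time term equals $-\int y^a\eta\,\partial_t\eta\,u_\e^2$. Letting $\e\to0$ gives
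\[
\int y^a(A\nabla u+F)\cdot\nabla(\eta^2u)=\int y^a\big(\eta\,\partial_t\eta\,u^2+\eta^2fu\big),
\]
and we conclude by \eqref{eq:ell} and Young's inequality.
\end{proof}

We use the classical interior estimate in the following form. See \cite[Chapter III, \S8 and \S12]{LSU} for the local boundedness and smoothness of weak solutions, and \cite[Chapter IV, \S10]{LSU} for the local Schauder estimate.

\begin{theorem}\label{teo:int}
Let $K\Subset K'$ be cylinders. Let $A\in C^{k+1,\alpha}_p(K')$ satisfy \eqref{eq:ell}, and let $b,g\in C^{k,\alpha}_p(K')$. If $w\in L^2_tH^1_z\cap L^\infty_tL^2_z$ solves $\partial_tw-\div(A\nabla w)=b\cdot\nabla w+g$ in $K'$ in the sense of distributions, then $w\in C^{k+2,\alpha}_p(K)$ and
\[
\|w\|_{C^{k+2,\alpha}_p(K)}\le C\big(\|w\|_{L^2(K')}+\|g\|_{C^{k,\alpha}_p(K')}\big).
\]
The constant depends only on $N,k,\alpha,\lambda,\Lambda,K,K'$ and on bounds for the norms of $A$ and $b$.
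\end{theorem}

Away from $\Sigma$, the equation $\cL_Aw=f+\div_aF$ has this form, with $b=\frac ayAe_{N+1}$ and $g=f+\div F+\frac ayF\cdot e_{N+1}$. So, if it holds in $K'$ and $K\Subset K'\Subset\{y>0\}$, then
\begin{equation}\label{eq:int}
\|w\|_{C^{k+2,\alpha}_p(K)}\le C\big(\|w\|_{L^2(K')}+\|f\|_{C^{k,\alpha}_p(K')}+\|F\|_{C^{k+1,\alpha}_p(K')}\big).
\end{equation}

\subsection{Technical results}
The first lemma collects the properties of the norms \eqref{eq:norm}. We write $\gamma^+=\max\{\gamma,0\}$.

\begin{lem}\label{lem:norm}
Let $\gamma\in\R$, $\theta\in[0,1)$ and $E_\theta:=\{2|X|<|t|^{\theta/2}\}$, so that $E_0=\{|X|<1/2\}$. The following hold with $C=C(N,a,\gamma,\theta)$.
\begin{itemize}
\item[(i)] If $2\gamma\le-(N+3+a)$, or if $g=0$ on $E_\theta$, then $\|g\|_\gamma\le C\|g\|_{L^2(Q_1^+,y^a)}$.
\item[(ii)] $\big\||X|g\big\|_{\gamma+\theta}\le C\|g\|_\gamma$.
\item[(iii)] If $|g|\le|X|^{\gamma^+}$, then $\|g\|_\gamma\le C$.
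\item[(iv)] If $K\Subset\{y>0,\,t<0\}$ is a cylinder and $\delta K\subset Q_1^+$, then $\|g(\delta\,\cdot)\|_{L^2(K)}\le C_K\delta^\gamma\|g\|_\gamma$. In particular, a polynomial $T$ with $\|T\|_\gamma<\infty$ has no terms of degree less than $\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(i) With $\rho=|t|^{1/2}$, a change of variables gives
\[
\int_0^\infty e^{2\gamma s}\|g^s\|_{L^2(\mu)}^2\,ds=\frac12\int_{Q_1^+\cap\{t<0\}}\rho^{-2\gamma-N-3-a}e^{-|z|^2/(4\rho^2)}\,y^ag^2\,dz\,dt.
\]
The factor in front of $y^ag^2$ is at most $1$ if $2\gamma\le-(N+3+a)$. For any $\gamma$ it is bounded outside $E_\theta$, since there $|z|^2/\rho^2\ge\frac14\rho^{2\theta-2}-1$.

(ii) On $E_\theta$ we have $|X|\le\rho^\theta=e^{-\theta s}$. Apply (i) to the part of $|X|g$ outside $E_\theta$.

(iii) We have $e^{\gamma s}|g^s(z)|\le(1+|z|^2)^{\gamma^+/2}$, and this function is in $L^2(\mu)$.

(iv) In the coordinates $(z,s)\mapsto(e^{-s}z,-e^{-2s})$, the set $K$ is relatively compact in $\R^{N+1}_+\times\R$, so $dX\le C_K\,d\mu\,ds$ on it. Dilation by $\delta$ is translation by $\log(1/\delta)$ in $s$, and the inequality follows. If the lowest terms of $T$ have degree $l$, then $\delta^{-l}\|T(\delta\,\cdot)\|_{L^2(K)}$ has a positive limit as $\delta\to0$, so $l\ge\gamma$.
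\end{proof}

The second lemma solves the model problem with polynomial data. It uses the same triangular structure in $y$ as the construction of polynomial solutions in \cite[Section 3]{AFV25}.

\begin{lem}\label{lem:poly}
Let $j\in\Z$. Let $p$ be a homogeneous polynomial of degree $j-2$, and $q$ a homogeneous polynomial vector field of degree $j-1$. There is a homogeneous polynomial $R$ of degree $j$ with $\cL R=p+\div_aq$ and $\|R\|\le C(N,a,j)(\|p\|+\|q\|)$.
\end{lem}

\begin{proof}
The linear map $T\mapsto(\partial_t-\Delta_a)(y^2T)$ sends the space of homogeneous polynomials of degree $j-2$ to itself. If $y^i\tau(x,t)$ is the lowest term of $T\ne0$ in $y$, the lowest term of its image is $-(i+2)(i+1+a)y^i\tau$, which is nonzero because $a>-1$. So the map is injective, hence bijective.

Put $R_0=-\int_0^yq(x,\sigma,t)\cdot e_{N+1}\,d\sigma$. The last component of $V=\nabla R_0+q$ is zero, so $\div_aV=\div V$ is a polynomial. Choose $T$ with $(\partial_t-\Delta_a)(y^2T)=p-\partial_tR_0+\div V$. Then $R=R_0+y^2T$ solves the equation pointwise, and $(\nabla R+q)\cdot e_{N+1}=\partial_y(y^2T)$ vanishes on $\Sigma$. The bound holds because $R$ is linear in $(p,q)$.
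\end{proof}

\section{Expansion theorem}\label{sec:exp}

In this section we diagonalize the model operator and prove Theorem \ref{teo:exp}. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\mu$ for the inner product and norm of $L^2(\mu)$.

\subsection{The Hermite--Laguerre basis}\label{sec:basis}
The Hermite polynomials $H_j$ form an orthogonal basis of $L^2(\R,e^{-\tau^2})$ and solve $H''-2\tau H'+2jH=0$. For $b>-1$, the Laguerre polynomials $L_j^{(b)}$ form an orthogonal basis of $L^2((0,\infty),\tau^be^{-\tau})$ and solve $\tau L''+(b+1-\tau)L'+jL=0$; see \cite[\S\S5.1, 5.5, 5.7]{Sze75}. Take $b=(a-1)/2>-1$. After normalization, the products
\[
h_\nu(z)=H_{\nu_1}(x_1/2)\cdots H_{\nu_N}(x_N/2)\,L^{(b)}_{\nu_{N+1}}(y^2/4),\qquad\nu\in\N^{N+1},
\]
form an orthonormal basis of $L^2(\mu)$. They are even in $y$ and satisfy
\begin{equation}\label{eq:eigen}
z\cdot\nabla h_\nu-2\Delta_ah_\nu=d_\nu h_\nu,\qquad d_\nu:=\nu_1+\dots+\nu_N+2\nu_{N+1}=\deg h_\nu.
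\end{equation}
Equivalently, $\psi_\nu:=e^{-|z|^2/4}h_\nu$ satisfies $2\Delta_a\psi_\nu+z\cdot\nabla\psi_\nu+(d_\nu+N+1+a)\psi_\nu=0$. For $t<0$ and $\rho=\sqrt{-t}$, set
\[
\tilde h_\nu(z,t):=\rho^{d_\nu}h_\nu(z/\rho),\qquad\Phi_\nu(z,t):=\rho^{-d_\nu-N-1-a}\psi_\nu(z/\rho).
\]
Since $\partial_t=-(2\rho)^{-1}\partial_\rho$, the two forms of \eqref{eq:eigen} become
\begin{equation}\label{eq:caloric}
(\partial_t-\Delta_a)\tilde h_\nu=0,\qquad(\partial_t+\Delta_a)\Phi_\nu=0.
\end{equation}
As $h_\nu(-z)=(-1)^{d_\nu}h_\nu(z)$, only even powers of $\rho$ occur in $\tilde h_\nu$. Thus $\tilde h_\nu$ is a homogeneous polynomial in $(z,t)$ of degree $d_\nu$. It is even in $y$, so $\cL\tilde h_\nu=0$ in the weak sense.

Let $\cV$ be the closure of the restrictions to $\R^{N+1}_+$ of $C_c^\infty(\R^{N+1})$ functions in the norm $\|h\|_{\cV}^2=\|h\|_\mu^2+2\|\nabla h\|_\mu^2$. It contains the polynomials. By \eqref{eq:eigen} and \eqref{eq:parts} with $V=e^{-|z|^2/4}\nabla h_\nu$, we have $\langle h,h_\nu\rangle_{\cV}=(1+d_\nu)\langle h,h_\nu\rangle$ for all $h\in\cV$. Hence the functions $(1+d_\nu)^{-1/2}h_\nu$ are orthonormal and complete in $\cV$. For $h\in\cV$ and $\ell\in\cV^*$, Parseval's identity reads
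\begin{equation}\label{eq:parseval}
\|h\|_{\cV}^2=\sum_\nu(1+d_\nu)\langle h,h_\nu\rangle^2,\qquad\|\ell\|_{\cV^*}^2=\sum_\nu\frac{\ell(h_\nu)^2}{1+d_\nu}.
\end{equation}
Finally, \eqref{eq:parts} with $V=e^{-|z|^2/4}z$ and $\phi=h^2$ gives $\frac12\|zh\|_\mu^2=(N+1+a)\|h\|_\mu^2+2\langle zh,\nabla h\rangle$. By Young's inequality and density,
\begin{equation}\label{eq:hardy}
\|zh\|_\mu\le C\|h\|_{\cV}\qquad\text{for all }h\in\cV.
\end{equation}

\subsection{Proof of the expansion}

\begin{proof}[Proof of Theorem \ref{teo:exp}]
\emph{Step 1. Localization.} Fix $\eta\in C_c^\infty(Q_1)$ equal to $1$ on $Q_{1/2}$. The function $v=\eta w$ is a weak solution of $\cL v=g+\div_aG$ in $\R^{N+1}_+\times\R$, where
\[
g=\eta f+w\,\partial_t\eta-(\nabla w+F)\cdot\nabla\eta,\qquad G=\eta F-w\nabla\eta.
\]
The function $w-v$ and all terms containing a derivative of $\eta$ vanish on $E_0$. So Lemma \ref{lem:norm}(i) gives
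\begin{equation}\label{eq:loc}
\|g\|_{\gamma-2}+\|G\|_{\gamma-1}+\|w-v\|_\gamma+\|\nabla(w-v)\|_{\gamma-1}\le CM.
\end{equation}

\smallskip
\emph{Step 2. The ODEs.} For $s>0$ and $h\in\cV$, set
\[
c_\nu(s):=\langle v^s,h_\nu\rangle,\qquad\ell_s(h):=e^{-2s}\langle g^s,h\rangle-e^{-s}\big\langle G^s,\nabla h-\tfrac12zh\big\rangle,\qquad b_\nu(s):=2e^{\gamma s}\ell_s(h_\nu).
\]
Test the equation of $v$ with $\chi(t)\Phi_\nu$, where $\chi\in C_c^\infty(-1,0)$. This is allowed because $\Phi_\nu$ is smooth across $\Sigma$ and $v,g,G$ have bounded support. Formula \eqref{eq:parts} applies to $V=\nabla\Phi_\nu$ and, by density, to $\phi=v(\cdot,t)$. Together with \eqref{eq:caloric}, it yields
\[
\frac d{dt}\int y^av\,\Phi_\nu\,dz=\int y^a\big(g\,\Phi_\nu-G\cdot\nabla\Phi_\nu\big)\,dz\qquad\text{in }\mathcal D'(-1,0).
\]
At $t=-e^{-2s}$ the two integrals equal $e^{d_\nu s}c_\nu(s)$ and $e^{(d_\nu+2)s}\ell_s(h_\nu)$, and $dt=2e^{-2s}ds$. Therefore $c_\nu$ is locally absolutely continuous, and
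\begin{equation}\label{eq:ode}
\big(e^{d_\nu s}c_\nu\big)'=e^{(d_\nu-\gamma)s}\,b_\nu,\qquad c_\nu=0\ \text{ near }s=0.
\end{equation}
By \eqref{eq:parseval} and \eqref{eq:hardy},
\[
D(s):=\sum_\nu\frac{b_\nu(s)^2}{1+d_\nu}=4e^{2\gamma s}\|\ell_s\|_{\cV^*}^2\le C\big(e^{2(\gamma-2)s}\|g^s\|_\mu^2+e^{2(\gamma-1)s}\|G^s\|_\mu^2\big).
\]
Hence \eqref{eq:loc} implies
\begin{equation}\label{eq:D}
\sup_J\int_JD(s)\,ds\le CM^2.
\end{equation}

\smallskip
\emph{Step 3. The polynomial.} Since $\gamma\notin\Z$, there is $\kappa=\kappa(\gamma)>0$ such that $\kappa_\nu:=|d_\nu-\gamma|\ge\kappa(1+d_\nu)$ for all $\nu$. Define
\[
p_\nu:=\int_0^\infty e^{-\kappa_\nu\sigma}b_\nu(\sigma)\,d\sigma\quad\text{if }d_\nu<\gamma,\qquad p_\nu:=0\quad\text{if }d_\nu>\gamma,\qquad S:=\sum_\nu p_\nu\tilde h_\nu.
\]
The sum is finite, $\deg S<\gamma$, $\cL S=0$, and $\|S\|\le CM$ by \eqref{eq:D}. Since $\tilde h_\nu^s=e^{-d_\nu s}h_\nu$, the coefficients of $e^{\gamma s}(v-S)^s$ in the basis $(h_\nu)$ are $r_\nu(s):=e^{\gamma s}(c_\nu(s)-p_\nu e^{-d_\nu s})$. Integrating \eqref{eq:ode}, we find
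\[
r_\nu(s)=\int_0^se^{-\kappa_\nu(s-\sigma)}b_\nu(\sigma)\,d\sigma\quad\text{if }d_\nu>\gamma,\qquad
r_\nu(s)=-\int_s^\infty e^{-\kappa_\nu(\sigma-s)}b_\nu(\sigma)\,d\sigma\quad\text{if }d_\nu<\gamma.
\]

\smallskip
\emph{Step 4. The remainder.} In both cases, the Cauchy--Schwarz inequality and then integration over $J$ give
\[
r_\nu(s)^2\le\frac2{\kappa_\nu}\int_0^\infty e^{-\kappa_\nu|s-\sigma|}b_\nu(\sigma)^2\,d\sigma,\qquad
\int_Jr_\nu^2\,ds\le\frac4{\kappa_\nu^2}\int_0^\infty e^{-\kappa\dist(\sigma,J)}b_\nu(\sigma)^2\,d\sigma.
\]
Multiply by $1+d_\nu$ and sum over $\nu$. As $v^s\in\cV$ for almost every $s$, \eqref{eq:parseval} and \eqref{eq:D} yield
\[
\int_Je^{2\gamma s}\|(v-S)^s\|_{\cV}^2\,ds\le\frac4{\kappa^2}\int_0^\infty e^{-\kappa\dist(\sigma,J)}D(\sigma)\,d\sigma\le CM^2.
\]
Now $\nabla[(v-S)^s]=e^{-s}[\nabla(v-S)]^s$, and the norms of $v-S$ and $\nabla(v-S)$ in $L^2(Q_1^+,y^a)$ are at most $CM$. Restricting to $Q_1^+$, we obtain $\|v-S\|_\gamma+\|\nabla(v-S)\|_{\gamma-1}\le CM$. With \eqref{eq:loc}, this proves the theorem.
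\end{proof}

\section{\texorpdfstring{$C^{k+2,\alpha}_p$}{Higher order} regularity}

In this section $m:=k+2$, the functions $A,f,F,u$ are as in Theorem \ref{teo1}, and constants depend only on the quantities listed there.

\subsection{Expansion at a boundary point}
We subtract from $u$ a polynomial that removes the Taylor polynomials of the data and leaves a remainder of order $m+\alpha$.

\begin{pro}\label{pro:bdry}
Assume that $A(0)=I$ and
\[
\|u\|_{L^2(Q_1^+,y^a)}+\|\nabla u\|_{L^2(Q_1^+,y^a)}+\|f\|_{C^{m-2,\alpha}_p(Q_1^+)}+\|F\|_{C^{m-1,\alpha}_p(Q_1^+)}\le1.
\]
For integers $j\le m$ let $\gamma_j:=j+1-(1-\alpha)2^{j-m}$, so that $\gamma_m=m+\alpha$. Let $j_0$ be the largest integer with $2(j_0+1)\le-(N+3+a)$. Then for $j_0\le j\le m$ there are a polynomial $P_j$ of degree at most $j$ and data $f_j,F_j$ such that $w_j:=u-P_j$ solves $\cL_Aw_j=f_j+\div_aF_j$, and
\begin{itemize}
\item[(a)] $\|P_j\|+\|f_j\|_{C^{m-2,\alpha}_p(Q_1^+)}+\|F_j\|_{C^{m-1,\alpha}_p(Q_1^+)}\le C$;
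\item[(b)] the derivatives of $f_j$ of order at most $j-2$, and those of $F_j$ of order at most $j-1$, vanish at the origin;
\item[(c)] $\|w_j\|_{\gamma_j}+\|\nabla w_j\|_{\gamma_j-1}\le C$.
\end{itemize}
\end{pro}

\begin{proof}
The exponents are chosen so that $j<\gamma_j<j+1$ and $0<\gamma_j-\gamma_{j-1}<1$. For $j=j_0<0$, take $P_j=0$, $f_j=f$ and $F_j=F$. Then (b) is empty, and (c) follows from Lemma \ref{lem:norm}(i). We now pass from $j-1$ to $j$.

\smallskip
\emph{Step 1. Improving the expansion.} Let $p$ and $q$ be the homogeneous parts of degrees $j-2$ and $j-1$ of the Taylor polynomials at the origin of $f_{j-1}$ and $F_{j-1}$, respectively. Let $R$ be given by Lemma \ref{lem:poly}. Then
\[
\cL(w_{j-1}-R)=f_{j-1}-p+\div_a\big(F_{j-1}-q+(A-I)\nabla w_{j-1}\big).
\]
By (a), (b) and \eqref{eq:taylor},
\[
|f_{j-1}-p|\le C|X|^{(\gamma_j-2)^+},\qquad|F_{j-1}-q|\le C|X|^{(\gamma_j-1)^+},\qquad|A-I|\le C|X|.
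\]
We use Lemma \ref{lem:norm}(iii) for the first two terms, and (c) together with Lemma \ref{lem:norm}(ii), with $\theta=\gamma_j-\gamma_{j-1}$, for the third. This gives
\[
\|f_{j-1}-p\|_{\gamma_j-2}+\|F_{j-1}-q\|_{\gamma_j-1}+\|(A-I)\nabla w_{j-1}\|_{\gamma_j-1}\le C.
\]
Theorem \ref{teo:exp}, applied to $w_{j-1}-R$ with $\gamma=\gamma_j$, provides a polynomial $S$ of degree at most $j$ with $\cL S=0$. Set $T:=R+S$ and $P_j:=P_{j-1}+T$. Then $\|T\|\le C$, and $w_j=w_{j-1}-T$ satisfies (c).

\smallskip
\emph{Step 2. The new data.} Since $\cL T=p+\div_aq$, we have $\cL_Aw_j=f_j+\div_aF_j$ with
\[
f_j:=f_{j-1}-p,\qquad F_j:=F_{j-1}-q+(A-I)\nabla T,
\]
and (a) follows. Moreover, $\|T\|_{\gamma_{j-1}}\le\|w_{j-1}\|_{\gamma_{j-1}}+\|w_j\|_{\gamma_j}<\infty$. By Lemma \ref{lem:norm}(iv), $T$ is homogeneous of degree $j$. As $A(0)=I$, the Leibniz rule shows that all derivatives of $(A-I)\nabla T$ of order at most $j-1$ vanish at the origin. This proves (b).
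\end{proof}

\subsection{Estimates up to the characteristic hyperplane}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{teo1}]
By linearity we may assume that the sum of the three norms on the right of \eqref{eq:main} is at most $1$. Fix $r<r'<r''<1$ depending only on $r$. By \eqref{eq:int}, $u$ is locally of class $C^{m,\alpha}_p$ in $Q_1^+$. By Lemma \ref{lem:energy}, $\|\nabla u\|_{L^2(Q_{r''}^+,y^a)}\le C$.

\smallskip
\emph{Step 1. Uniform bounds on interior cylinders.} We claim that, for some constant $c\in(0,1/2)$,
\begin{equation}\label{eq:whitney}
\|u\|_{C^{m,\alpha}_p(Q_{c\delta}(X))}\le C\qquad\text{for every }X=(x,\delta,t)\in Q_{r'}^+.
\end{equation}
For $\delta$ larger than a fixed $\delta_0>0$, this follows from \eqref{eq:int} with $K=Q_{r''}\cap\{y>\delta_0/2\}$. So we may assume that $\delta$ is smaller than any given constant.

We expand $u$ at the later boundary point $X_0=(x,0,t+\delta^2)$. Write $A(X_0)=UU^T$, with $U$ upper triangular and positive on the diagonal, and let
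\[
\Psi(\zeta,\tau):=X_0+(\e U\zeta,\e^2\tau).
\]
Here $\e=\e(r,\Lambda)>0$ is so small that $\Psi(Q_1)\subset Q_{r''}$. The map $\Psi$ multiplies the coordinate $y$ by a constant in $[\e\sqrt\lambda,\e\sqrt\Lambda]$. Hence $\hat u=u\circ\Psi$ solves \eqref{eq:1} with
\[
\hat A=U^{-1}(A\circ\Psi)U^{-T},\qquad\hat f=\e^2f\circ\Psi,\qquad\hat F=\e\,U^{-1}F\circ\Psi.
\]
Since $\hat A(0)=I$, Proposition \ref{pro:bdry} applies to $\hat u/C$. Let $P_m,w_m,f_m,F_m$ be the resulting objects for $\hat u$.

We have $\Psi^{-1}(Q_{\delta/2}(X))\subset\delta K$, where now
\[
K:=\Big\{(\zeta,\tau):\ \e|\zeta|<\tfrac{3}{2\sqrt\lambda},\quad\e\zeta_{N+1}>\tfrac1{2\sqrt\Lambda},\quad-\tfrac54<\e^2\tau<-\tfrac34\Big\}
\]
is independent of $X$. Fix a cylinder $K'$ with $K\Subset K'\Subset\{y>0,\,t<0\}$. For small $\delta$ we have $\delta K'\subset Q_1^+$. The function $W:=\delta^{-m-\alpha}w_m(\delta\,\cdot)$ solves $\cL_{\hat A(\delta\,\cdot)}W=g+\div_aG$ in $K'$, with
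\[
g:=\delta^{2-m-\alpha}f_m(\delta\,\cdot),\qquad G:=\delta^{1-m-\alpha}F_m(\delta\,\cdot).
\]
By (c) and Lemma \ref{lem:norm}(iv), $\|W\|_{L^2(K')}\le C$. Also $\|g\|_{C^{m-2,\alpha}_p(K')}+\|G\|_{C^{m-1,\alpha}_p(K')}\le C$. Indeed, the H\"older seminorms are invariant under these scalings, and the suprema are bounded by (b) and \eqref{eq:taylor}, applied to each derivative of $f_m$ and $F_m$. The norm of $\hat A(\delta\,\cdot)$ is at most that of $\hat A$. Thus \eqref{eq:int} gives $\|W\|_{C^{m,\alpha}_p(K)}\le C$.

Scaling back, and using $\delta\le1$, we get $\|w_m\|_{C^{m,\alpha}_p(\delta K)}\le C$. Adding $P_m$ and composing with $\Psi^{-1}$ proves \eqref{eq:whitney}. In particular, all derivatives of $u$ of order at most $m$ are bounded by $C$ in $Q_{r'}^+$.

\smallskip
\emph{Step 2. Derivatives of order $m$.} Let $g$ be a derivative of $u$ of order $m$, and write $X^h:=(x,y+h,t)$ for $X=(x,y,t)$ and $h>0$. We claim that
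\begin{equation}\label{eq:chain}
|g(X)-g(Y)|\le Ch^\alpha\qquad\text{if }|X-Y|\le ch\ \text{ and }\ X,Y,X^h,Y^h\in Q_{r'}^+.
\end{equation}
Let $h_i=(1-c)^ih$. The point $X^{h_{i+1}}$ lies in the cylinder of \eqref{eq:whitney} centered at $X^{h_i}$, and $X^{h_i}\to X$. Hence
\[
|g(X^h)-g(X)|\le\sum_{i\ge0}|g(X^{h_i})-g(X^{h_{i+1}})|\le C\sum_{i\ge0}h_i^\alpha\le Ch^\alpha.
\]
The same holds for $Y$. Since $Y^h$ lies in the cylinder centered at $X^h$, also $|g(X^h)-g(Y^h)|\le Ch^\alpha$. This proves \eqref{eq:chain}.

Given distinct $X,Y\in Q_r^+$, take $h=|X-Y|/c$. If $2h<r'-r$, then \eqref{eq:chain} gives $|g(X)-g(Y)|\le C|X-Y|^\alpha$. Otherwise this inequality follows from the bound on $|g|$.

\smallskip
\emph{Step 3. Derivatives of order $m-1$.} Let $g$ be a derivative of $u$ of order $m-1$, let $X=(z,t)$ and $Y=(z,t')$ be distinct points of $Q_r^+$, and put $h=|t-t'|^{1/2}/c$. As before, we may assume $2h<r'-r$. Write
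\[
g(X)-g(Y)=g(X^h)-g(Y^h)-\int_0^h\big(\partial_yg(X^\sigma)-\partial_yg(Y^\sigma)\big)\,d\sigma.
\]
By \eqref{eq:whitney} at $X^h$, we have $|g(X^h)-g(Y^h)|\le Ch^{1+\alpha}$. By \eqref{eq:chain} for $\partial_yg$, the integrand is bounded by $Ch^\alpha$. Therefore $|g(X)-g(Y)|\le C|t-t'|^{(1+\alpha)/2}$. All terms of $\|u\|_{C^{m,\alpha}_p(Q_r^+)}$ are now bounded, and \eqref{eq:main} follows.
\end{proof}

\end{document}
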